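# A short proof that the He–Nie form on polynomial hyperbolic components is a Riemannian metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** He and Nie proved that a thermodynamic Hessian is a Riemannian metric, conformal to the pressure metric, on every polynomial hyperbolic component other than the central component and the shift locus. Their proof uses the Oh–Winter prime orbit theorem, lower bounds for the dimension of Julia sets, and the classification of maps with real multipliers. We give a short proof that uses none of these. It rests on one exact identity in the linearizing coordinate of a repelling point.

## 1. Introduction

Let $\mathcal P_d$ be the space of monic centered polynomials of degree $d\ge2$. Its tangent vectors are the polynomials $q$ with $\deg q\le d-2$. The moduli space $\mathrm{poly}_d$ is the quotient of $\mathcal P_d$ by a finite group of conjugations by rotations. The forms below are invariant under this group, so we work in $\mathcal P_d$. At orbifold points, this is what a Riemannian metric on $\mathrm{poly}_d$ means.

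Let $f$ be hyperbolic, with Julia set $J$ of Hausdorff dimension $\delta(f)$. For $g$ near $f$, let $\phi_g:J\to J(g)$ be the conjugacy given by the holomorphic motion, and put
$$\psi_g=-\delta(g)\log|g'\circ\phi_g|,\qquad G_f(g)=-\int_J\psi_g\,d\nu,$$
where $\nu$ is the equilibrium state of $\psi_f$. Along a family $f_t$ with $f_0=f$ we write $\phi_t,\psi_t$. A dot denotes $\partial/\partial t$ at $t=0$, a prime denotes $\partial/\partial z$, and the subscript $t=0$ is dropped. For $f_t=f+tq$, the He–Nie form and the pressure form are
$$\|q\|_G^2=\frac{d^2}{dt^2}\Big|_{t=0}G_f(f_t),\qquad
\|q\|_{\mathcal P}^2=\frac{\operatorname{Var}(\dot\psi,\nu)}{-\int\psi\,d\nu},$$
where $t$ is real and $\operatorname{Var}$ is the asymptotic variance.

Let $\mathcal H_0$ be the hyperbolic component of $z^d$. Let $\mathcal S_d$ be the shift locus, where all critical points escape.

**Theorem 1** (He–Nie [HN20, Theorem 1.1]). *On every hyperbolic component of $\mathrm{poly}_d$ other than $\mathcal H_0$ and $\mathcal S_d$, the form $\|\cdot\|_G$ is a Riemannian metric, conformally equivalent to the pressure metric.*

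### Previous work

The construction follows Bridgeman–Taylor [BT], Bridgeman [Bri] and McMullen [McM]. The difficulty is positive definiteness, which is obtained in [HN20] from three substantial results:

1. Theorems of Przytycki [Prz] and Zdunik [Zdu] give $\delta>1$.
2. The Oh–Winter orbit count with power-saving error term [OW] is used to find multipliers in thin annuli.
3. An expansion of these multipliers leads to a contradiction with the Eremenko–van Strien theorem on real multipliers [EvS].

The journal version [HN23] treats rational maps and also relies on [OW]; see [HLP24] for a survey. For parabolic families, where [OW] is unavailable, Bianchi and He [BH] obtain a path metric. I know of no earlier proof of Theorem 1 that avoids [OW].

### What is new

We prove Theorem 1 without any of the three results above. After the standard reduction in §2, it follows from the next statement.

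**Theorem 2.** *Let $f_t$ be a holomorphic family in $\mathcal P_d$ such that $f=f_0$ is hyperbolic and has infinitely many Fatou components. Suppose there is $\kappa\in\mathbb R$ such that the multiplier $\lambda_t$ of every repelling cycle satisfies*
$$\operatorname{Re}(\dot\lambda/\lambda)=\kappa\log|\lambda|.\tag{N}$$
*Then $\dot f=0$.*

The proof, in §3, uses Livšic's theorem, Koenigs linearization, the Green function and elementary complex analysis. It includes a proof that a nonzero tangent vector changes some repelling multiplier to first order, a fact used without proof in [HN20].

With one further citation, the argument also settles the two components excluded from Theorem 1. This is done in §4, which is not needed for Theorem 1.

**Theorem 3.** *At any hyperbolic $f\in\mathcal P_d$, the form $\|\cdot\|_G$ is positive definite if and only if $J$ is not contained in a straight line.*

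Two ideas are borrowed. Local symmetries of the linearizing map, and the fact that an affine symmetry makes this map periodic, appear in [EvS]; compare the homoclinic orbits of Ji and Xie [JX]. Isolating a term of size $n\lambda^{-n}$ is the device used in [Bri] and [HN20].

## 2. Reduction to Theorem 2

We use the following standard facts about a hyperbolic map $f:J\to J$.

* **(T1)** Near $f$, the map $g\mapsto\phi_g$ is holomorphic and $g\mapsto\psi_g$ is real-analytic, with values in a space of Hölder functions on $J$. The pressure $P$ is real-analytic on this space, and $P(\psi_g)=0$ [Rue, PU].
* **(T2)** Along a smooth path $\psi_t$ of Hölder functions of pressure zero,
$$\int\dot\psi\,d\nu=0,\qquad \operatorname{Var}(\dot\psi,\nu)=D^2P_\psi(\dot\psi,\dot\psi)=-\int\ddot\psi\,d\nu.$$
If the variance vanishes, then $\dot\psi$ sums to zero over every cycle [PP, Propositions 4.10–4.12].
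* **(T3)** (Livšic.) A Hölder function on $J$ that sums to zero over every cycle equals $h\circ f-h$ for some continuous $h$ [PU, Chapter 4].

By (T2), $f$ is a critical point of $G_f$, and
$$\|q\|_G^2=\operatorname{Var}(\dot\psi,\nu)=\Big(-\int\psi\,d\nu\Big)\,\|q\|_{\mathcal P}^2.$$
The factor $-\int\psi\,d\nu=-DP_\psi(\psi)$ is positive because $f$ is expanding on $J$. By (T1), this factor and both forms depend real-analytically on $f$. So the forms are non-negative and conformally equivalent, and only definiteness remains.

Suppose $\|q\|_G=0$. The sum of $\psi_t$ over a cycle is $-\delta(f_t)\log|\lambda_t|$, and by (T2) its derivative vanishes. This is (N), with $\kappa=-\dot\delta/\delta$.

It remains to check the hypothesis on Fatou components. Suppose a hyperbolic $f\notin\mathcal S_d$ has finitely many. Then it has at most two [Bea, §5.6]. Since $f$ has a finite attracting cycle, exactly one component is bounded. This component is a completely invariant topological disc, so by Riemann–Hurwitz it contains all $d-1$ critical points. That is the standard description of $\mathcal H_0$. (The hyperbolic component of $f$ contains a postcritically finite map with the same property [Mil12], and by Böttcher's theorem that map is $z^d$.)

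Thus Theorem 2 implies Theorem 1.

## 3. Proof of Theorem 2

Put $q=\dot f$ and $u=\dot\phi$. The function $u$ is Hölder on $J$, and differentiating $\phi_t\circ f=f_t\circ\phi_t$ gives
$$u\circ f=q+f'u\quad\text{on }J.\tag{1}$$
We will show that $u$ extends to an entire function, and that this forces $q=0$.

### Step 1. The linearizing map has a non-affine symmetry

Let $p$ be any repelling fixed point of $f$. One exists, since at most $d-1$ of the $d$ distinct finite fixed points attract. Let $\lambda_t$ be the multiplier of $\phi_t(p)$. Koenigs' theorem [Mil06, §8] gives entire functions $L_t$, holomorphic in $t$, with
$$f_t(L_t(z))=L_t(\lambda_tz),\qquad L_t(0)=\phi_t(p),\qquad L_t'(0)=1.\tag{2}$$
Put $X=L^{-1}(J)$, so that $\lambda X=X$.

The formula $L(z)=f^n(L(\lambda^{-n}z))$ has two consequences. First, $L'\ne0$ on $X$, because $f'\neq0$ on $J$. Second, $L(\mathbb C)=\mathbb C$, because $f$ is not conjugate to a monomial and so has no finite exceptional point.

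**Lemma 4.**

(a) *$X$ is not contained in a finite union of lines.*

(b) *There is a holomorphic family of invertible germs $\gamma_t$ at $0$ such that $L_t\circ\gamma_t=L_t$ and $\gamma''\not\equiv0$.*

*Proof.* (a) Otherwise $\mathbb C\setminus X$ would have finitely many components, and so would its image $\mathbb C\setminus J$.

(b) The point $p$ has an $f$-preimage $L(\zeta)\ne p$. Then $w=\lambda\zeta$ is nonzero and $L(w)=p$. Since $L'(w)\ne0$, the implicit function theorem gives invertible germs $\gamma_t$ with $\gamma(0)=w$ and $L_t\circ\gamma_t=L_t$.

Suppose $\gamma(z)=az+w$. Then $L(az+w)=L(z)$ on $\mathbb C$. Applying $f$ and replacing $z$ by $z/\lambda$ gives $L(az+\lambda w)=L(z)$. So $L$ has the period $\tau=(\lambda-1)w\neq0$.

Let $\Gamma=\lim d^{-n}\log^+|f^n\circ L|$ be the pullback of the Green function of $f$. It is continuous, non-negative and subharmonic, and $X$ is the boundary of its zero set. Since $\Gamma(\lambda z)=d\,\Gamma(z)$, every $\lambda^{-n}\tau$ is a period of $\Gamma$. The group of periods is thus closed and not discrete, so it contains a real line. Hence $\Gamma$ depends on only one real linear coordinate, and being subharmonic it is a convex function of that coordinate. So $X$ consists of at most two lines, contradicting (a). ∎

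### Step 2. The identity

We lift the motion of $J$ to $X$. For $z\in X$ and small $t$, define $z_t$ by the implicit function theorem from $L_t(z_t)=\phi_t(L(z))$ and $z_0=z$. Its velocity
$$\xi(z)=\dot z=\frac{u(L(z))-\dot L(z)}{L'(z)}\tag{3}$$
is continuous on $X$, and $\xi(0)=0$. By uniqueness, $(\lambda z)_t=\lambda_tz_t$, and $(\gamma(z))_t=\gamma_t(z_t)$ for $z$ near $0$. With $\alpha=\dot\lambda/\lambda$, the first relation gives
$$\xi(\lambda^{-n}z)=\lambda^{-n}\big(\xi(z)-n\alpha z\big).\tag{4}$$

**Lemma 5.** *For all $z\in X$ near $0$,*
$$\operatorname{Re}\frac{\dot\gamma'(z)+\gamma''(z)\xi(z)}{\gamma'(z)}=\kappa\log|\gamma'(z)|.\tag{5}$$

*Proof.* For a family of maps $F_t$ and a moving point $x_t$, put
$$D_F(x)=\operatorname{Re}\frac{\partial}{\partial t}\Big|_{t=0}\log F_t'(x_t)-\kappa\log|F'(x)|.$$
Here points of $J$ move by $\phi_t$, and points of $X$ move as above. By the chain rule, $D$ is additive under composition of maps that respect these motions. We must show that $D_\gamma=0$.

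The function $D_f$ is Hölder on $J$, and (N) says that it sums to zero over every cycle. By (T3), $D_f=h\circ f-h$ with $h$ continuous. Condition (N) also says that $D$ vanishes for the maps $z\mapsto\lambda_tz$. So (2) gives
$$D_L(\lambda z)-D_L(z)=D_f(L(z))=h(L(\lambda z))-h(L(z)).$$
Thus $D_L-h\circ L$ is invariant under $z\mapsto\lambda z$. It is continuous at $0$, hence constant on $X$. In particular, $D_L(z)$ depends only on $L(z)$. Now $L_t\circ\gamma_t=L_t$ gives
$$D_\gamma(z)=D_L(z)-D_L(\gamma(z))=0.\qquad∎$$

### Step 3. All repelling multipliers are stationary

Write (5) as $\operatorname{Re}(A+B\xi)=0$, where
$$A=\dot\gamma'/\gamma'-\kappa\log\gamma',\qquad B=\gamma''/\gamma'\not\equiv0$$
are holomorphic near $0$. Since $\xi(0)=0$, we may subtract an imaginary constant from $A$ so that $A(0)=0$. Let $az^j$ and $bz^{k-1}$ be the leading terms of $A$ and $B$, so $j,k\ge1$. If $A\equiv0$, put $j=\infty$ and omit $A$ below.

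Suppose $\alpha\ne0$. For each fixed $z\in X$, as $n\to\infty$, equation (4) gives
$$A(\lambda^{-n}z)=a\lambda^{-nj}\big(z^j+o(1)\big),\qquad
(B\xi)(\lambda^{-n}z)=-n\alpha b\,\lambda^{-nk}\big(z^k+o(1)\big).$$
The first term dominates if $j<k$, and the second dominates if $j\ge k$. In either case
$$\operatorname{Re}\big(c_n(z^m+o(1))\big)=0,$$
where $m=\min(j,k)$ and the numbers $c_n\ne0$ do not depend on $z$. If $c$ is a limit point of $c_n/|c_n|$, then $\operatorname{Re}(cz^m)=0$ for all $z\in X$. So $X$ lies in $m$ lines, contradicting Lemma 4(a). Hence $\alpha=0$.

Every iterate $f_t^n$ satisfies the hypotheses of Theorem 2, and $p$ was an arbitrary repelling fixed point. Therefore $\dot\lambda=0$ for every repelling cycle.

### Step 4. The function $u$ extends to an entire function

By Step 3, both families $f_t$ and $f_{it}$ satisfy (N) with $\kappa=0$. Passing from the first to the second multiplies $\dot\gamma$ and $\xi$ by $i$. Applying (5) to both gives
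$$\dot\gamma'+\gamma''\xi=0\quad\text{on }X\text{ near }0.$$
So for small $z\in X\setminus\{0\}$, the quotient $\xi(z)/z$ equals the meromorphic function $R(z)=-\dot\gamma'(z)/(z\gamma''(z))$. By (4) with $\alpha=0$, every $z\in X\setminus\{0\}$ satisfies
$$\xi(z)/z=\lim_{n\to\infty}R(\lambda^{-n}z)=R(0).$$
In particular $R(0)$ is finite. By (3), the entire function $V(z)=\dot L(z)+R(0)\,zL'(z)$ satisfies
$$V=u\circ L\quad\text{on }X.\tag{6}$$

We claim that $V$ is constant on every fibre of $L$. Let $C$ be the closure in $\mathbb C$ of the critical orbits of $f$. By hyperbolicity, $C$ is countable and disjoint from $J$. So the points $x$ for which the segment $[p,x]$ avoids $C$ are dense. Since $L$ is open and $V$ is continuous, it suffices to treat the fibres over such $x$. Fix bounded convex open neighbourhoods $\Omega\Subset\Omega'$ of $[p,x]$ that avoid $C$.

Let $L(z)=x$. Let $\eta_n$ be the branch of $f^{-n}$ on $\Omega'$ with $\eta_n(x)=L(\lambda^{-n}z)$. These branches are uniformly bounded, and $\eta_n(L(\zeta))=L(\lambda^{-n}\zeta)\to p$ for all $\zeta$ in a fixed neighbourhood of $z$. By Vitali's theorem, $\eta_n\to p$ uniformly on $\Omega$. Let $\ell_0$ be the local inverse of $L$ with $\ell_0(p)=0$. For large $n$, the map
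$$\ell=\lambda^n\,\ell_0\circ\eta_n$$
is then a branch of $L^{-1}$ on $\Omega$ with $\ell(x)=z$.

By (6), $V\circ\ell=u$ on $J\cap\Omega$, a set that accumulates at $p$. By the identity theorem, $V\circ\ell$ does not depend on the choice of $z\in L^{-1}(x)$. Neither does $V(z)=V(\ell(x))$, which proves the claim.

Since $L$ is open and onto, $V=U\circ L$ for a continuous $U:\mathbb C\to\mathbb C$. Locally $L$ is a power map in suitable coordinates, so $U$ is entire by the removable singularity theorem. By (6), $U=u$ on $J$.

### Step 5. Conclusion

By (1) and the identity theorem, $U\circ f=q+f'U$ on $\mathbb C$. Write $U=u_0+u_1z+z^2W$ with $W$ entire. Then
$$W\circ f=\frac{z^2f'}{f^2}\,W+\frac{q+(u_0+u_1z)f'-u_0-u_1f}{f^2}.\tag{7}$$
Both fractions tend to $0$ as $z\to\infty$.

The maximum $M(r)$ of $|W|$ on the closed disc of radius $r$ is attained at a point $f(z)$ with $|f(z)|=r$. As $r\to\infty$ we have $z\to\infty$ and $|z|\le r$. So (7) gives $M(r)\le o(1)M(r)+o(1)$. Hence $M(r)\to0$, so $W=0$ and
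$$q=u_0+u_1f-(u_0+u_1z)f'.$$
Recall that $\deg q\le d-2$. The coefficient of $z^d$ gives $u_1=0$, and then the coefficient of $z^{d-1}$ gives $u_0=0$. Therefore $q=0$.

This proves Theorem 2, and with it Theorem 1. ∎

## 4. Complement: proof of Theorem 3

We use a theorem of Bergweiler and Eremenko [BE, Theorem 2], also proved in [EvS]: *if a non-empty relatively open subset of the Julia set of a rational map lies in a smooth curve, then the Julia set lies in a circle or a line.*

**Case 1: $J$ lies in no circle or line.** The hypothesis on Fatou components was used in §3 only to exclude monomials and to prove Lemma 4(a). Monomials are again excluded. Suppose $X$ lies in finitely many lines. Being infinite, $X$ has a point that lies on only one of them. Applying $L$ near this point puts a relatively open piece of $J$ in an analytic arc, contradicting [BE]. So Lemma 4(a) holds for $f$ and its iterates, and §§2–3 give definiteness.

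**Case 2: $J$ lies in a Euclidean circle.** Then $f$ commutes with the reflection in that circle, so the centre is totally invariant and $f=z^d$. Here a Fourier computation suffices; compare [AMO, McM].

Write $q=\sum_{j=2}^dc_jz^{d-j}$ and $v=u/z$. By (1), $v\circ f=q/z^d+d\,v$ on the unit circle. Hence
$$\frac{q'+f''u}{f'}=-\frac1d\sum_{j=2}^d jc_jz^{-j}+v\circ f-v.$$
If $\|q\|_G=0$, then (N) and (T3) show that, for a suitable real constant $c$, the function $\chi=c+\operatorname{Re}\sum_j jc_jz^{-j}$ equals $h(z^d)-h(z)$ with $h$ continuous. Telescoping and the Riemann–Lebesgue lemma give
$$\sum_{n\ge0}\widehat\chi(-jd^n)=0\qquad(1\le j\le d-1).$$
The case $j=1$ gives $c_d=0$, and the other cases give $c_j=0$. So $q=0$.

**Case 3: $J$ lies in a line.** After an affine conjugacy, $J\subset\mathbb R$ and $f$ is real and centered, though perhaps not monic. The family $f_t=f+it$ gives a nonzero tangent vector to $\mathcal P_d$ after a fixed linear rescaling. For real $t$ we have $\phi_{-t}=\overline{\phi_t}$, so $\psi_{-t}=\psi_t$. Thus $\dot\psi=0$, and this vector has length zero. ∎
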